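# A short proof of Levine's theorem on trees and quasi-Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that the group of labelled unitrivalent trees maps onto the kernel of the bracket of the free quasi-Lie algebra. He also proved that this map splits, and described its kernel as a torsion subgroup. We give a short elementary proof. When all labels are distinct, the key exact sequence follows by reading off the coefficient of a word. The general case follows by right exactness of the tensor product. We then give a short proof that Levine's map is injective, a theorem that Conant, Schneiderman and Teichner obtained by discrete Morse theory.

## 1. Statements and earlier work

### Notation

Let $H$ be a free abelian group of finite rank. A *tree* is a finite unitrivalent tree with a cyclic order of the edges at each trivalent vertex. For $k\ge0$, let $\mathcal A_k$ be the abelian group generated by trees with $k+2$ leaves labelled by elements of $H$, modulo antisymmetry (AS), IHX and linearity in the labels.

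Let $L'=\bigoplus_{m\ge1}L'_m$ be the free *quasi-Lie algebra* on $H$ over $\mathbb Z$. Its bracket satisfies the Jacobi identity and $[a,b]+[b,a]=0$, but $[a,a]=0$ is not imposed. We identify bracket monomials with rooted trees in the usual way, so that antisymmetry and Jacobi become AS and IHX.

Joining the roots of two rooted trees $a,b$ into one edge gives a tree $\langle a,b\rangle$. We have the equalities of trees

$$\langle a,b\rangle=\langle b,a\rangle,\qquad \langle [a,b],c\rangle=\langle a,[b,c]\rangle=\langle b,[c,a]\rangle. \tag{1}$$

For a leaf $v$ of a tree $t$, let $h_v$ be its label and let $t_v$ be the rooted tree obtained by making $v$ the root. Thus $t=\langle h_v,t_v\rangle$. Consider the sequence

$$\mathcal A_k\xrightarrow{\ \eta\ }H\otimes L'_{k+1}\xrightarrow{\ \beta\ }L'_{k+2}\longrightarrow0, \tag{2}$$

where

$$\eta(t)=\sum_v h_v\otimes t_v,\qquad \beta(h\otimes a)=[h,a].$$

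Put $\mathsf D'_k=\ker\beta$. In Levine's notation, $\mathcal A_k$ is $\mathcal A^t_k(H)$ and $\eta$ is $\eta'_k$.

**Theorem A** (Levine [L1, Theorem 1]). *The map $\eta$ is a split surjection of $\mathcal A_k$ onto $\mathsf D'_k$. Its kernel is the torsion subgroup of $\mathcal A_k$ if $k$ is even, and the odd torsion subgroup if $k$ is odd. In either case $(k+2)\ker\eta=0$.*

**Theorem B** (Conant–Schneiderman–Teichner [CST], conjectured in [L1]). *The map $\eta$ is injective. Hence $\mathcal A_k\cong\mathsf D'_k$.*

### Earlier proofs

The main content of Theorem A is the exactness of (2). Levine proves it by two separate arguments. He obtains $\beta\eta=0$ by cancellation in a sum over vertex–edge pairs. For the reverse inclusion he constructs a map $L'_{k+2}\to\operatorname{coker}\eta$ and checks, case by case, that it respects AS and IHX. According to [L2], Habiro obtained the exactness independently by a very similar method. For the rational isomorphism see also Habegger and Pitsch [HP].

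Levine proved special cases of Theorem B in [L2]. The general case is the main result of the 46-page paper [CST], which uses discrete Morse theory on complexes of trees of arbitrary valence.

### What is new

The statements are known. The contribution is two proofs.

1. **Theorem A (Section 2).** Both of Levine's arguments for exactness are replaced by a single identity, (5) below, which gives the two inclusions at once. There is no auxiliary map into a cokernel and no case analysis of relations. The only outside result used, as in [L1], is that the free Lie ring is a free abelian group [Ha]. The closing torsion argument follows Levine, without his snake-lemma comparison of bracket kernels, and is given in full.

2. **Theorem B (Section 3).** We deduce it from the textbook fact that a free Lie ring has no third cohomology. This section is not needed for Theorem A.

Several ingredients are familiar. The comb and caterpillar bases in Step 1 are classical; see [Re, DDM]. A dual form of the exact sequence with distinct labels comes from the study of spaces of trees by Robinson and Whitehouse [RW, Wh]. We prove what we need directly. Step 2 uses the standard construction of a free algebra from an operad, which also appears in the rational computations of [CST].

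Section 3 adapts the relation between invariant forms and third cohomology given by the Koszul map [P, NW]. Over fields of characteristic different from $2$, that relation is applied to free Lie algebras in [JP]. Here we carry it out over $\mathbb Z$ and for quasi-Lie algebras.

## 2. Proof of Theorem A

### Step 1. Exactness for distinct labels

Let $X=\{x_1,\dots,x_n\}$, where $n=k+2$. Let $T$ be the group generated by trees whose leaves are labelled bijectively by $X$, modulo AS and IHX. For nonempty $Y\subseteq X$, let $P(Y)$ be the group generated by bracket monomials using each letter of $Y$ once, modulo antisymmetry and Jacobi.

For each $x\in X$, the map $a\mapsto\langle x,a\rangle$ is an isomorphism $P(X\setminus x)\to T$, since the two groups have the same generators and relations. Its inverse is $t\mapsto t_x$. We claim that

$$T\xrightarrow{\ \eta\ }\bigoplus_{x\in X}P(X\setminus x)\xrightarrow{\ \beta\ }P(X)\longrightarrow0 \tag{3}$$

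is exact, where $\eta(t)=(t_x)_{x\in X}$ and $\beta(u)=\sum_x[x,u_x]$.

Expand brackets as commutators in the free associative ring on $X$, and write $(a\mid w)$ for the coefficient of the word $w$ in $a$. For a word $w=y_1\cdots y_r$ and a letter $z$, define the *combs*

$$w\triangleright z=[y_1,[y_2,\dots[y_r,z]\dots]],\qquad z\triangleleft w=[[\dots[z,y_1],\dots],y_r].$$

Both equal $z$ if $w$ is empty.

Fix $z\in Y$ and let $w$ run over the orderings of $Y\setminus z$. Then the combs $w\triangleright z$ form a basis of $P(Y)$, and every $a\in P(Y)$ satisfies

$$a=\sum_w(a\mid wz)\;w\triangleright z=\sum_w(a\mid zw)\;z\triangleleft w. \tag{4}$$

Indeed, antisymmetry puts any monomial in the form $\pm\operatorname{ad}(a_1)\cdots\operatorname{ad}(a_s)z$, and $\operatorname{ad}[a,b]=[\operatorname{ad}a,\operatorname{ad}b]$ expands this into combs. The expansion of $w\triangleright z$ contains just one word ending in $z$, namely $wz$, with coefficient $1$. This gives independence and the first formula. The second is its mirror image.

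In particular, $\beta$ is onto, and an element of $P(X)$ is zero exactly when all its coefficients are zero.

Now take distinct letters $x,z\in X$, and let $w$ run over the orderings of the other letters. By (1),

$$c_w:=\langle x,\;w\triangleright z\rangle=\langle x\triangleleft w,\;z\rangle.$$

These *caterpillars* form a basis of $T\cong P(X\setminus x)$. In $\beta(u)=\sum_y(yu_y-u_yy)$, the word $xwz$ can occur only in the terms $xu_x$ and $-u_zz$. Thus

$$(\beta u\mid xwz)=(u_x\mid wz)-(u_z\mid xw).$$

Multiply by $c_w$, sum over $w$, and apply (4):

$$\boxed{\ \sum_w(\beta u\mid xwz)\,c_w=\langle x,u_x\rangle-\langle z,u_z\rangle.\ } \tag{5}$$

Every ordering of $X$ has the form $xwz$ for some $x,w,z$. Hence $\beta u=0$ if and only if the elements $\langle x,u_x\rangle$ all equal one element $t\in T$. This says exactly that $u=\eta(t)$, so (3) is exact.

### Step 2. Exactness for arbitrary labels

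The symmetric group $S_n$ acts on (3) by permuting the letters, and both maps are equivariant. Apply the functor $-\otimes_{\mathbb Z[S_n]}H^{\otimes n}$. The substitution $x_i\mapsto h_i$ identifies the resulting sequence with (2), where an element $a$ of the summand $P(X\setminus x)$ is read as $x\otimes a$.

To see this, compare presentations. Each group in (2) is generated by trees carrying $n$ labels in $H$; for the middle group, one label is on the root. Such a tree is a tree labelled bijectively by $X$ together with a tuple $(h_1,\dots,h_n)$, up to simultaneous permutation. Linearity in the labels turns the tuple into a tensor. The remaining relations, AS and IHX, do not depend on the labels and are those already imposed in (3). (The relation $[a,a]=0$ does depend on the labels, which is why we obtain the free quasi-Lie algebra.)

Tensor products are right exact, so (2) is exact. Thus $\eta(\mathcal A_k)=\mathsf D'_k$.

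### Step 3. The kernel and the splitting

Put $\rho(h\otimes a)=\langle h,a\rangle$. Then $\rho\eta$ is multiplication by the number of leaves, so

$$(k+2)\ker\eta=0. \tag{6}$$

Let $K\subseteq L'$ be the span of the squares $[a,a]$. By antisymmetry, $a\mapsto[a,a]$ is additive and $2K=0$. So $K$ is spanned by squares of monomials and lies in even degrees. It is central, because $\operatorname{ad}[a,a]=[\operatorname{ad}a,\operatorname{ad}a]=0$. Therefore $L=L'/K$ is the free Lie ring on $H$, which is a free abelian group [Ha]. Hence $K$ is the torsion subgroup of $L'$.

It follows that $H\otimes L'_{k+1}$ has no odd torsion, and no torsion at all when $k$ is even. So $\ker\eta$ contains the odd torsion of $\mathcal A_k$, and all of its torsion when $k$ is even. Conversely, (6) shows that $\ker\eta$ is torsion, and odd torsion when $k$ is odd. This identifies the kernel.

Finally, $\mathcal A_k$ is finitely generated, so its torsion subgroup and its odd torsion subgroup are direct summands. A complement of $\ker\eta$ maps isomorphically onto $\mathsf D'_k$, which gives the splitting. ∎

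## 3. Proof of Theorem B

We keep $K$, $L=L'/K$ and $\rho$ from Step 3, and put $Q=\mathbb Q/\mathbb Z$.

### Two standard facts

For a multilinear map $f:L^m\to Q$, not necessarily alternating, Loday's differential [Lo] is

$$df(a_0,\dots,a_m)=\sum_{i<j}(-1)^{i+1}f(a_0,\dots,\widehat{a_i},\dots,[a_i,a_j],\dots,a_m),$$

where the bracket takes the place of $a_j$.

**(F1)** *We have $d^2=0$.*

Put $\iota_af=f(a,\dots)$ and $\theta_af=-\sum_jf(\dots,[a,a_j],\dots)$. Separating the terms with $i=0$ gives $\iota_ad=\theta_a-d\iota_a$. Also $\theta_a$ commutes with $d$, because $\operatorname{ad}a$ is a derivation. Hence $\iota_ad^2=d^2\iota_a$. Now induct on $m$, starting from $d=0$ on constants.

Call a map *alternating* if it vanishes whenever two arguments agree. On alternating maps, $d$ is the Chevalley–Eilenberg differential.

**(F2)** *If $\omega:L^3\to Q$ is trilinear and alternating and $d\omega=0$, then $\omega=d\alpha$ for some alternating bilinear $\alpha:L^2\to Q$.*

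This says that $H^3(L;Q)=0$. Since $L$ is free abelian, its Chevalley–Eilenberg complex computes $\operatorname{Ext}_{U(L)}(\mathbb Z,Q)$ [We, §7.7]. These groups vanish above degree $1$, because $U(L)$ is the tensor algebra on $H$, whose augmentation ideal is a free module [We, §7.2].

### The argument

Put $\mathcal A=\bigoplus_{k\ge0}\mathcal A_k$. Joining roots gives a bilinear map $\langle\ ,\ \rangle:L'\times L'\to\mathcal A$ satisfying (1). Let $N$ be the span of $\langle K,L'\rangle$. The following two claims prove the theorem.

**Claim 1.** *The map $\eta$ is injective on $N$.*

For $\kappa\in K$ we have $\langle\kappa,[b,c]\rangle=\langle[\kappa,b],c\rangle=0$, since $K$ is central. So $N=\rho(H\otimes K)$.

Let $a$ be a monomial and $h\in H$. Seen from its two copies of $a$, the tree $\langle h,[a,a]\rangle$ is $\langle a,[a,h]\rangle$ and $\langle a,[h,a]\rangle$ respectively. The contributions to $\eta$ of corresponding leaves of the two copies therefore cancel by antisymmetry, leaving

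$$\eta\langle h,[a,a]\rangle=h\otimes[a,a].$$

Thus $\eta\rho$ is the identity on $H\otimes K$, which is a subgroup of $H\otimes L'$ because $H$ is free. The claim follows.

**Claim 2.** *We have $\ker\eta\subseteq N$.*

Homomorphisms to $Q$ separate the elements of any abelian group. So it suffices to show that every homomorphism $\chi:\mathcal A\to Q$ vanishing on $N$ also vanishes on $\ker\eta$.

The symmetric form $B(a,b)=\chi\langle a,b\rangle$ descends to $L$. There is a bilinear map $g:L^2\to Q$ with

$$g(a,b)+g(b,a)=B(a,b). \tag{7}$$

To construct it, choose an ordered basis $(e_i)$ of $L$. Let $g(e_i,e_j)$ be $B(e_i,e_j)$ for $i<j$, zero for $i>j$, and either half of $B(e_i,e_i)$ in $Q$ for $i=j$.

By the definition of $d$ and by (7),

$$
\begin{aligned}
dg(a,b,c)&=g(a,[b,c])+g(b,[c,a])-g([a,b],c)\\
&=g(a,[b,c])+g(b,[c,a])+g(c,[a,b])-B([a,b],c).
\end{aligned}
$$

The first line vanishes when $a=b$, since $[a,a]=0$ in $L$. The second is cyclically symmetric by (1). So $dg$ is alternating.

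By (F1) and (F2), $dg=d\alpha$ with $\alpha$ alternating. Replace $g$ by $g-\alpha$. This preserves (7) and makes $dg=0$, that is,

$$g([a,b],c)=g(a,[b,c])+g(b,[c,a]). \tag{8}$$

Pull $g$ back to $L'$. For any tree $t=\langle a,b\rangle$ we have

$$g(a,b)=\sum_{v\text{ a leaf of }a}g(h_v,t_v). \tag{9}$$

This is immediate if $a$ is a single leaf. It follows in general by induction on the number of leaves of $a$, because by (1) the three pairs in (8) describe the same tree.

Add (9) to the same formula with $a$ and $b$ exchanged. By (7),

$$\chi(t)=\sum_{v\text{ a leaf of }t}g(h_v,t_v)=\bar g(\eta(t)),$$

where $\bar g:H\otimes L'\to Q$ is defined by $\bar g(h\otimes a)=g(h,a)$. Trees generate $\mathcal A$, so $\chi=\bar g\circ\eta$, and $\chi$ vanishes on $\ker\eta$. This proves Claim 2 and Theorem B. ∎
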